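\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newdefinition{defi}{Definition}
\newproof{proof}{Proof}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\begin{frontmatter}
\title{Integrability of the one dimensional Schr\"odinger equation at infinitely many energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Combot classified the rational potentials whose Schr\"odinger equation is solvable by rigid functions at every energy. We obtain the classification from a much weaker hypothesis. Unless a rational potential is a Darboux transform of the radial oscillator, Coulomb, inverse square or linear potential, it has closed form solutions at only finitely many energies, with one explicit class of possible exceptions. In that class there are $O(R^\varepsilon)$ such energies of modulus at most $R$. In particular, a nonsingular confining rational potential with infinitely many closed form bound states is a Darboux transform of the harmonic oscillator.
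\end{abstract}
\end{frontmatter}

\section{Introduction}

We consider the equation
\begin{equation}\label{eq1}
\psi''(z)+(V(z)+E)\psi(z)=0,\qquad V\in\C(z),
\end{equation}
and ask how many energies $E$ must give explicit solutions before $V$ has to be one of the known solvable potentials. Acosta-Hum\'anez, Morales-Ruiz and Weil \cite{AMW} call $V$ algebraically solvable when the solutions are Liouvillian for infinitely many $E$. Combot \cite{Com} calls $V$ quantum integrable when they are rigid functions for every $E$, and he lists these potentials. The available classifications either ask for much more than infinitely many energies, or restrict the potential.
\begin{itemize}
\item The classification of \cite{Com} uses all $E\in\C$.
\item Duistermaat and Gr\"unbaum \cite{DG}, Oblomkov \cite{Ob}, and recently Grigorev and Mukhin \cite{GM} and Zhou \cite{Zh}, assume that the monodromy at the poles (outside the origin in \cite{Zh}) is trivial for all $E$.
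\item The Bochner type theorem of Garc\'ia-Ferrero, G\'omez-Ullate and Milson \cite{GGM} applies to general second order operators, but needs polynomial eigenfunctions in all degrees but finitely many.
\item Algebraic solvability is studied in \cite{ABV1,ABV2} for polynomials and Laurent polynomials.
\end{itemize}

We use a class of functions large enough for both notions. An irreducible equation over $\C(x)$ is \emph{rigid} if it is determined by its formal types at the singularities \cite{Ka2,BE}.

\begin{defi}
A function is \emph{in closed form} if it lies in a differential field built from $\C(z)$ in finitely many steps. Each step adjoins an algebraic element, a primitive, the exponential of a primitive, or the functions $y\circ f$. Here $f$ is algebraic over $\C(z)$, and $y$ runs over the solutions of a linear equation over $\C(x)$, of any order, which is Fuchsian or rigid. We write $\Sigma(V)$ for the set of $E$ such that \eqref{eq1} has a nonzero solution in closed form.
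\end{defi}

This covers the Liouvillian functions and all the operators of \cite[Theorem 3]{Com}, on which the classification there rests. For irregular operators of higher order, formal rigidity replaces the definition by confluence of \cite{Com}.

To \emph{normalize} $V$ is to replace it by $\lambda^2V(\lambda z+z_0)+E_0$ with $\lambda\neq0$. If \eqref{eq1} has, at some energy, a hyperexponential solution $\phi$ (that is, $\phi'/\phi\in\C(z)$), then $V+2(\phi'/\phi)'$ is a \emph{Darboux transform} of $V$.

\begin{defi}
A potential is \emph{classical} if, after normalization, finitely many Darboux transformations lead to it from one of
$$-z^2+\frac{c}{z^2},\qquad \frac1z+\frac{c}{z^2},\qquad \frac{c}{z^2},\qquad z\qquad\quad(c\in\C).$$
A pole of $V$ is \emph{trivial} if for every $E$ all solutions are meromorphic near it.
\end{defi}

\begin{thm}\label{main}
Let $V\in\C(z)$. If $V$ is classical, then $\Sigma(V)=\C$. If $V$ is not classical, then $\Sigma(V)$ is finite, except possibly when $V$ can be normalized so that
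\begin{itemize}
\item[$(*)$] $V=-z^2+O(1/z)$ at infinity, all poles have order at most $2$, the nontrivial poles are totally real algebraic numbers, and one of them is not $0$.
\end{itemize}
In that case, all but finitely many $E\in\Sigma(V)$ give a hyperexponential solution, $\Sigma(V)$ lies in finitely many classes modulo $\Z$, and for every $\varepsilon>0$
$$\#\{E\in\Sigma(V):|E|\le R\}=O_{V,\varepsilon}(R^\varepsilon).$$
\end{thm}

\begin{cor}\label{cor1}
A rational potential is classical as soon as one of the following holds.
\begin{itemize}
\item For some $\delta>0$ and arbitrarily large $R$, $\Sigma(V)$ has at least $R^\delta$ elements of modulus at most $R$.
\item Infinitely many energies give a non Liouvillian solution in closed form.
\item $\Sigma(V)$ is infinite and no normalization of $V$ satisfies $(*)$.
\end{itemize}
\end{cor}

\begin{cor}\label{cor2}
Let $V\in\mathbb{R}(z)$ have no real pole and tend to $-\infty$ at $\pm\infty$. If infinitely many eigenfunctions in $L^2(\mathbb{R})$ are in closed form, then after normalization $V$ comes from $-z^2$ by finitely many Darboux transformations.
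\end{cor}

\noindent\textbf{Remarks}\\
``Infinitely many'' cannot be replaced by a number depending only on the degree of $V$, see Section \ref{secex}.\\
We expect $\Sigma(V)$ to be finite in case $(*)$ too, but we do not prove it.\\
The main difficulty is that the eigenfunctions have unbounded degree, so an infinite set of energies cannot be traded for a generic one. We use instead the asymptotics for large $E$, the product formula in a number field, and the determinant method of Bombieri and Pila \cite{BP}. The last was applied in a similar way to common roots of Legendre polynomials in \cite{MW}.\\

Section 2 contains the local analysis and a criterion for being classical. Section 3 describes the closed form solutions, and Section 4 proves Theorem \ref{main}.

Throughout, $d$ is the degree of $V$ at infinity. If $V$ is bounded there, we subtract its limit, so that $d<0$, and we disregard $E=0$. Thus infinity is always an irregular singularity. We fix a countable algebraically closed field $\K$ containing the coefficients of $V$, and call $E$ \emph{generic} if $E\notin\K$. The connection attached to \eqref{eq1} is $\cM$, and $\ad\cM$ is the connection on its traceless endomorphisms. For differential Galois theory we refer to \cite{PS}.

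\section{Local and global structure of rational potentials}

\subsection{Trivial poles}

Let $a$ be a pole of order at most $2$, and write $x=z-a$ and $V=-\alpha(\alpha-1)x^{-2}+O(x^{-1})$. For one or both choices of $\alpha$ we have $2\alpha\notin\{0,-1,-2,\dots\}$. There is then a \emph{Frobenius solution} $x^\alpha(1+O(x))$, entire in $E$. If the exponents differ by an integer $l\geq0$, the coefficient of the logarithm is a polynomial in $E$, of exact degree $l/2$ when $l$ is even. So at a nontrivial pole, for all but finitely many $E$, the local monodromy is not scalar and its eigenlines are spanned by Frobenius solutions.

Put $E=-k^2$. The Riccati equation $\eta'+\eta^2=k^2-V$ has a unique formal solution $\eta(z,k)=k+\sum_{j\ge1}\eta_j(z)k^{-j}$, and $\eta_j\in\C(z)$. For a pole $a$ of any order, set
$$\rho_a(k)=\sum_j k^{-j}\res_a\eta_j,\qquad \rho=\sum_a\rho_a .$$
The series $\rho$ is the coefficient of $1/z$ in $\eta$ at infinity. The series $A=1/(\eta(k)-\eta(-k))$ satisfies $A'/A=\eta(k)+\eta(-k)$, so each $\rho_a$ is odd in $k$. It also satisfies, with $\gamma=0$,
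\begin{equation}\label{lax}
A'''+4(V+E)A'+2V'A=\gamma .
\end{equation}
The next lemma is in the spirit of \cite{DG,Ve}.

\begin{lem}\label{lemres}
If $a$ is trivial, then $\rho_a=0$. If $a$ is nontrivial, of order at most $2$, and $\rho_a=0$, then $V(a+x)=V(a-x)$.
\end{lem}

\begin{proof}
A Darboux transformation with $w=\phi'/\phi$ adds $(\log(\eta-w))'$ to $\eta$, so it preserves residues. A trivial pole has exponents $-i,i+1$ with $i\geq1$. The local transformation by a solution of exponent $-i$ keeps it trivial and lowers $i$ by one. At $i=0$ the potential is holomorphic, so $\rho_a=0$.

For the second claim, suppose that $vx^{2j-1}$ is the first nonzero odd term of $V$. Give weight $i$ to the coefficient of $x^{i-2}$. Then $\res_a\eta_{2j+1}$ has weight $2j+1$, so it equals $v$ times a polynomial in $\alpha(\alpha-1)$. It can thus be computed to first order around $-\alpha(\alpha-1)x^{-2}$. A variation $\dot V$ gives $\dot\eta=-A\dot V-(A\dot\eta)'$. For this potential \eqref{lax} yields
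$$A=\sum_i r_ix^{-2i}k^{-2i-1},\quad r_0=\tfrac12,\quad r_{i+1}=\frac{2i+1}{2i+2}\bigl(i(i+1)-\alpha(\alpha-1)\bigr)r_i .$$
Hence $\res_a\eta_{2j+1}=-vr_j$, and $\rho_a=0$ forces $\alpha(\alpha-1)=i(i+1)$ for some $0\le i<j$. The Frobenius recursion from the exponent $-i$ then meets no odd coefficient of $V$ up to and including the resonant step $2i+1$. So $a$ is trivial, a contradiction.\qed
\end{proof}

\subsection{A criterion for classical potentials}

Let $\mathcal N$ be a connection of rank $r$ on an open subset of a compact curve of genus $g$. The cohomology of its middle extension satisfies \cite{Ka1,BE}
\begin{equation}\label{EP}
h^0-h^1+h^2=(2-2g)r-\sum_x\delta_x,\qquad \delta_x=r+\mathrm{Irr}_x\,\mathcal N-h^0_x .
\end{equation}
Here $h^0_x$ counts the formal Laurent horizontal sections at $x$, and $h^0,h^2$ count the rational horizontal sections of $\mathcal N$ and of its dual. An irreducible connection on $\mathbb P^1$ is rigid exactly when $h^1=0$ for its endomorphisms \cite{BE}.

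The following criterion is essentially known \cite{DG,Ob,Com,Zh}. We give a uniform proof.

\begin{prop}\label{crit}
The potential $V$ is classical in each of these cases:
\begin{itemize}
\item[(a)] $d<0$, and $V$ has at most one nontrivial pole, of order at most $2$;
\item[(b)] $d\in\{1,2\}$, and all poles are trivial;
\item[(c)] $V=-z^2+O(1/z)$ is even, and its only nontrivial pole is $0$, of order at most $2$.
\end{itemize}
\end{prop}

\begin{proof}
Take $E$ generic. We choose a model $V_0$ whose connection $\cM_0$ has the same formal type as $\cM$ everywhere.

In (b), normalize $V=V_0+O(1/z)$ with $V_0=z$ or $-z^2$. In (c), take $V_0=-z^2+c/z^2$ with the same double pole coefficient as $V$, and work in the variable $z^2$. The exponents at $0$ then differ by an integer only if $\alpha\in\frac12+\Z$, and in that case both equations have a logarithm.

In (a), take $V_0=0$ if all poles are trivial; their residues vanish, so $V=O(z^{-2})$. Otherwise put the nontrivial pole at $0$, and take $V_0=\kappa/z+c/z^2$, with $\kappa$ read at infinity and $c$ at $0$. The local monodromies at $0$ are conjugate provided $0$ is also a nontrivial pole of $V_0$. If it were not, we would have $\kappa=0$ and $c=-i(i+1)$ with $i\in\N$. Then all $\eta_j$ are $O(z^{-2})$, so $\rho_0=\rho=0$. By Lemma \ref{lemres} $V$ would be even, and its pole at $0$ trivial.

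For $\mathrm{Hom}(\cM_0,\cM)$, the right side of \eqref{EP} is $2$ in each case, or $4$ if $V_0=0$. So there is a nonzero morphism $\psi\mapsto b_0\psi+b_1\psi'$ in one direction. Its coefficients solve a linear system over $\K(E)(z)$, and have poles only at those of $V$ and $V_0$. We may therefore take $b_0,b_1\in\K(z)[E]$. Replacing $E$ by the Schr\"odinger operator, acting first, gives a nonzero differential operator over $\C(z)$ which intertwines the two Schr\"odinger operators. Two such operators are joined by a finite chain of Darboux transformations, by \cite[Theorem 1]{Ob} (see also \cite[\S3]{GGM}).\qed
\end{proof}

\subsection{Asymptotic analysis}

A path is \emph{progressive} for a function $p$ if $\re(p\,dz)\ge\delta|p\,dz|$ on it, with $\delta>0$ fixed. Let $u'+u^2=Q$ and $p'+p^2=Q+e$. Then $w=u-p$ satisfies $w'=-(2p+w)w-e$. So along a progressive path
\begin{equation}\label{ric}
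d|w|\le\bigl(|e|-\delta|p||w|\bigr)|dz|\qquad\text{as long as } |w|\le\delta|p| .
\end{equation}
This is the usual WKB estimate \cite[Ch.~6]{Ol}. Suppose that $|e/p|$ has a majorant which is small compared with $|p|$ and varies slowly on the scale $1/|p|$. Then a small initial error decays exponentially, and what remains is bounded by a multiple of this majorant.

\begin{lem}\label{inner}
Let $\psi$ be a Frobenius solution at $a$, and fix $z_1\ne a$ close to $a$. As $k\to\infty$ with $|\arg k(z_1-a)|\le\pi/4$, we have $(\psi'/\psi)(z_1)\sim\eta(z_1,k)$ and
$$\log\psi(z_1)\sim k(z_1-a)+(\rho_a(k)-\alpha)\log k+\sum_{j\ge0}c_jk^{-j}.$$
\end{lem}

\begin{proof}
Put $h=1/k$, $z=a+hs$ and $Y(s,h)=k^\alpha\psi$. Then $Y_{ss}=(1-h^2V(a+hs))Y$. For some $r\geq 2|z_1-a|$, the function $Y$ is holomorphic in $h$ for $|hs|\le r$, and $h^2V=O(s^{-2})$ there. At $h=0$, $Y$ is a multiple of $\sqrt s\,I_{\alpha-1/2}(s)$. So for a large fixed $s_0$ and all small complex $h$, $Y_s/Y$ is close to $1$ at $s_0$.

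Let $p=1+\sum_{j\le N}h^{j+1}\eta_j(a+hs)$. Since $\eta_j$ has a pole of order at most $j+1$, the error of $p$ is $O(s^{-N-2})$. By \eqref{ric}, $w=Y_s/Y-p$ is $O(s^{-N-2})$ for $|\arg(s-s_0)|\le\pi/3$, uniformly in $|h|\le\min(h_0,r/|s|)$ for some $h_0>0$. This gives the first claim. Moreover $w$ is holomorphic in $h$, so by Cauchy's inequalities
$$w=\sum_{l\le N}h^lw_l(s)+O(|h|^{N+1}|s|^{-1}),\qquad w_l=O(s^{l-N-2}).$$
The integral of $w$ from $s_0$ to $k(z_1-a)$ is thus a polynomial in $h$ plus $O(h^{N+1}\log k)$. The integral of $p$ is $\int_{a+hs_0}^{z_1}(k+\sum_{j\le N}\eta_jk^{-j})dz$. It equals $k(z_1-a)+\sum_{j\le N}k^{-j}\res_a\eta_j\log k$ plus a convergent power series in $h$. Finally, $\log Y(s_0,h)$ is holomorphic at $h=0$.\qed
\end{proof}

\begin{lem}\label{loop}
At a pole of order $M\ge3$, the trace of the local monodromy is an unbounded function of $E$.
\end{lem}

\begin{proof}
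Let $V\sim-c(z-a)^{-M}$, and put $z=a+\epsilon y$ and $E=-c\epsilon^{-M}$. On compact subsets of $\C^*$, equation \eqref{eq1} becomes $\psi_{yy}=\lambda^2(1+y^{-M}+O(\epsilon))\psi$, with $\lambda^2=c\epsilon^{2-M}$. We construct a closed curve around $0$ which is progressive for $p=\lambda\sqrt{1+y^{-M}}$, by a standard argument on quadratic differentials \cite{St}.

For the flat metric $|1+y^{-M}|\,|dy|^2$, loops around $0$ which approach $0$ or $\infty$ are long. So there is a shortest loop in this homotopy class. It consists of finitely many straight segments, and makes angles at least $\pi$ on both sides at the zeros of $1+y^{-M}$. Fix $\arg\epsilon$ so that $\re(p\,dy)\ne0$ on each segment. From each zero leave three directions on which $\re(p\,dy)=0$, at mutual angles $\pi$. Each side of the loop contains at least one of them, so one side contains exactly one. Make a small detour on that side. The new curve avoids the zeros and is transverse to $\re(p\,dy)=0$, so it is progressive for a single valued branch of $p$.

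For small $\epsilon$, by \eqref{ric}, continuation along this curve maps the disc of initial values $|\psi_y/\psi-p|\le\delta|p|/2$ into itself. A fixed point gives an eigenvalue of modulus at least $\exp(\frac\delta2\oint|p\,dy|)$, which tends to infinity as $\epsilon\to0$.\qed
\end{proof}

\section{Closed form eigenfunctions}

\subsection{Whittaker pullbacks}

A \emph{model} is an equation with Galois group $SL_2$ of one of the forms
$$w''=\Bigl(\frac14-\frac\mu x+\frac{\nu^2-1/4}{x^2}\Bigr)w\ \ \text{(Whittaker)},\qquad w''=\Bigl(\frac1x+\frac{\nu^2-1/4}{x^2}\Bigr)w\ \ \text{(Bessel)}.$$
Shifting $\mu$ or $\nu$ by an integer does not change its isomorphism class. Its monodromy $T$ at $0$ is not scalar, for otherwise the Stokes matrices would be trivial and the equation reducible.

\begin{prop}\label{types}
We have $E\in\Sigma(V)$ if and only if $E$ is of one of three types.
\begin{itemize}
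\item \emph{Reducible}: there is a hyperexponential solution.
\item \emph{Dihedral}: the equation is irreducible, and a product of two solutions equals $\sqrt h\,B$, with $B\in\C(z)^*$ and $h$ a nonconstant squarefree divisor of the denominator of $V$.
\item \emph{Whittaker}: $\ad\cM\simeq F^*\ad\cW$ over $\C(z)$, for a model $\cW$ and a nonconstant $F\in\C(z)$.
\end{itemize}
\end{prop}

Rationality of the pullback is also discussed in \cite{Com,HY}.

\begin{proof}
Each type gives solutions in closed form. Conversely, the Galois group is infinite because infinity is irregular. If it is not $SL_2$, then $E$ is reducible or dihedral. Assume it is $SL_2$.

\emph{Reduction to one equation.} Over $\overline{\C(z)}$, let $L$ be the Picard--Vessiot extension of all the pulled back equations in the tower. The solutions of \eqref{eq1} are Liouvillian over $L$. The Galois group of \eqref{eq1} over $L$ is normal in $SL_2$, hence finite. So $\ad\cM$ defines a surjection $G\to PSL_2$, where $G=\mathrm{Gal}(L/\overline{\C(z)})$. The kernels of the actions of $G$ on the individual equations have trivial intersection, so their iterated commutator is trivial. As $PSL_2$ is simple and nonabelian, one of these kernels maps to $1$. Thus $\ad\cM$ is obtained by tensor operations from the pullback of a single equation $\mathcal N$. Since $\ad\cM$ is irregular, $\mathcal N$ is not Fuchsian. So $\mathcal N$ is irreducible and rigid.

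\emph{Reduction to Whittaker's equation.} The Galois group $H$ of $\mathcal N$ is reductive, and the quotient $PSL_2$ corresponds to an ideal $\mathfrak{sl}_2$ of its Lie algebra. The stabilizer of this ideal defines a finite cover $X\to\mathbb P^1$. The ideal defines a rank $3$ connection $\mathcal A$ on $X$, of which $\ad\cM$ is an algebraic pullback. The direct image of $\mathcal A$ is a direct summand of $\mathrm{End}\,\mathcal N$. So $h^0=h^1=h^2=0$ for $\mathcal A$, and \eqref{EP} reads $\sum\delta_x=6-6g$. Now $\delta_x=2$ at a regular singularity with nontrivial monodromy, and $\delta_x=2+2\lceil\sigma\rceil$ at an irregular one of slope $\sigma$. As $\mathcal A$ is irregular somewhere, $g=0$. There is either a point of slope $1$ or $1/2$ together with a regular singularity, or a single point of slope $2$ or $3/2$. These are the equations of Whittaker, Bessel, Weber and Airy, and all four are algebraic pullbacks of the first. Hence $\ad\cM\simeq f^*\ad\cW$ over $\overline{\C(z)}$, with $\cW$ a Whittaker model and $f$ algebraic. Such an isomorphism, compatible with the Lie brackets, is unique because $PSL_2$ has trivial centre. So it descends to any field over which both sides are defined.

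\emph{Descent of $f$.} Let $\tilde f$ be a conjugate of $f$, so that $f^*\ad\cW\simeq\tilde f^*\ad\cW$. All the data are defined over a finitely generated ring. For infinitely many primes $p$, this ring maps to $\mathbb F_p$ with any prescribed nonzero element remaining nonzero \cite{Ca}. The determinant of the $p$-curvature of $\cW$ is a polynomial of degree at most $2$ in $x^{-p}$. Computing it at $0$ and at $\infty$ gives
$$-\tfrac14+(\mu^p-\mu)x^{-p}-(\nu^p-\nu)^2x^{-2p},$$
which is $-1/4$ when $\mu,\nu\in\mathbb F_p$. The $p$-curvature of $f^*\ad\cW$ then has eigenvalues $0,\pm(f')^p$. So $\tilde f'^2=f'^2$ in all these reductions, hence in characteristic $0$, and $\tilde f=\pm f+c$. The map $x\mapsto\pm x+c$ preserves $\ad\cW$, which is singular at $0$, so $c=0$. If $f\in\C(z)$, take $F=f$. Otherwise take $F=f^2$. In that case $\ad\cW$ descends to the line of $x^2$, where it has slope $1/2$ at infinity and comes from a Bessel model after rescaling.\qed
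\end{proof}

Let $\theta(E)$ be the difference of the two formal exponents of \eqref{eq1} at infinity. It is $E$ if $V=-z^2+O(1/z)$, it is $\kappa/\sqrt{-E}$ if $V\sim\kappa/z$, and it is a constant in $\K$ for all other degrees. At the poles of $V$, the exponents and the exponential parts do not depend on $E$. Comparing local data gives the following facts.
\begin{itemize}
\item For reducible $E$, there is a solution $Pe^{\int\omega}$ with $P$ a polynomial. The polar parts of $\omega$ at the poles of $V$ lie in a finite set, and $\deg P=O(1+|\theta(E)|)$.
\item For $E$ of Whittaker type, the poles of $F$ are the irregular singularities of \eqref{eq1}, and their orders are fixed by the slopes. So $\deg F$ is bounded.
\item At a zero of $F$ of order $e$, $2e\nu$ is congruent modulo $\Z$, up to sign, to the difference of the exponents of \eqref{eq1}. So $\nu$ lies in a finite subset of $\K/\Z$. For a Whittaker model, the same congruence holds for $2e\mu$ at a pole of $F$ of order $e$.
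\item For $E$ of Whittaker type, the monodromy group of \eqref{eq1} is conjugate to a subgroup of $\{\pm T^j\}$.
\end{itemize}

\subsection{Generic energies}

\begin{lem}\label{generic}
A generic $E$ is not dihedral. If a generic $E$ lies in $\Sigma(V)$, and $d\ge1$, $d\neq2$, then $d=1$ and every pole of order at most $2$ is trivial.
\end{lem}

\begin{proof}
Suppose that \eqref{lax} has a solution $A=\sqrt h\,B\ne0$, with $B$ rational and $h\in\K[z]$ squarefree, where either $\gamma=0$, or $\gamma=2$ and $h=1$. By linearity we may take $B\in\K(E)(z)$, and its poles in $z$ are poles of $V$. Expand $A=E^r(A_0+A_1E^{-1}+\cdots)$ with $A_0\neq0$. The leading term of \eqref{lax} gives $A_0'=0$, or $A_0'=1/2$ if $\gamma=2$ and $r=-1$. So $h$ is constant, which excludes the dihedral type. Also the degree $j$ of $A$ at $z=\infty$ satisfies $j\ge\deg A_0\ge0$. If $d\ge1$, the left side of \eqref{lax} has exact degree $j+d-1$, so
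\begin{equation}\label{concl}
\gamma=2,\qquad d=1,\qquad A_0\text{ is a nonzero constant}.
\end{equation}

If $E$ is reducible, the Riccati equation has a rational solution with coefficients algebraic over $\K(E)$. Its expansion at $E=\infty$ starts with $\pm\sqrt{-E}$, so one of its conjugates is a different solution. The inverse of their difference solves \eqref{lax} with $\gamma=0$, contradicting \eqref{concl}.

If $E$ is of Whittaker type, then $\cW$ is defined over $\K$, because $d\ne2,-1$. Extend $\partial_E$ to a $\K$-derivation of $\C$. The pullback $F^*\cW$ extends to an integrable connection for $(\partial_z,\partial_E)$. So \eqref{eq1} is compatible with $\partial_E\psi=A\psi'-A'\psi/2$ for some rational $A$. The compatibility condition is \eqref{lax} with $\gamma=2$, so \eqref{concl} holds.

Let $\psi$ be a Frobenius solution at a nontrivial pole $a$. Then $\partial_E\psi-A\psi'+A'\psi/2$ is a solution of the form $x^\alpha$ times a Laurent series, hence a multiple of $\psi$. So the order of $A$ at $a$ is at least $1$ or equals $2\alpha$. It is positive in both cases. Thus $A_0(a)=0$, contradicting \eqref{concl}.\qed
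\end{proof}

\begin{lem}\label{bounded}
There are finitely many dihedral energies. If $\Sigma(V)$ is not cofinite, then $\theta$ is unbounded on every infinite subset of $\Sigma(V)$. If moreover $V=-z^2+O(1/z)$, then $\Sigma(V)$ lies in finitely many classes modulo $\Z$.
\end{lem}

\begin{proof}
In the dihedral case, the orders of $\sqrt h\,B$ at the poles of $V$ and at infinity are bounded independently of $E$. For each $h$, the existence of $B$ is thus a finite linear system polynomial in $E$. It has no nonzero solution for generic $E$, hence has one for only finitely many $E$.

Suppose $\theta$ is bounded on a subset of $\Sigma(V)$. For reducible $E$, the Riccati equation has a rational solution of bounded degree. For $E$ of Whittaker type, we can shift $\mu,\nu$ into a bounded set. The two sides of $\ad\cM\simeq F^*\ad\cW$ then have boundedly many singularities, with bounded pole orders and exponents. So the isomorphism is a rational matrix of bounded degree. By Chevalley's theorem, the energies admitting such data of bounded degree form a constructible subset of $\Sigma(V)$. It is finite if $\Sigma(V)$ is not cofinite.

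Let $V=-z^2+O(1/z)$. The same argument applies to the energies for which $\cW$ is a Whittaker model and $F$ is a polynomial. Indeed $\mu$ then matters only at infinity, and can be chosen within bounded distance of $\pm E/4$, so that the exponents differ by a bounded amount. For the other energies of Whittaker type, either $\cW$ is a Bessel model or a finite pole of $F$ confines $\mu$ to a finite set modulo $\Z$. Hence $\theta=E$ lies in a finite set modulo $\Z$. For reducible energies, this follows from the residue theorem applied to $\omega+P'/P$.\qed
\end{proof}

\section{Classification of integrable potentials}

\subsection{Case $d\neq2$}

\begin{lem}\label{accum}
If $\Sigma(V)$ has an accumulation point in $\C$, then $V$ has at most one nontrivial pole, and its order is at most $2$.
\end{lem}

\begin{proof}
For reducible energies and those of Whittaker type, the trace of each local monodromy lies in a finite set, and every commutator in the monodromy group has trace $2$. These traces are entire in $E$, hence constant. By Lemma \ref{loop}, all poles have order at most $2$. Moreover any two monodromy matrices have a common eigenvector, for every $E$.

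Let $a_1\neq a_2$ be nontrivial poles, and take $k$ large with $k(a_2-a_1)>0$. Join $a_1$ to $a_2$ by a path, progressive for $k$, which is straight near its ends and avoids the other poles. Some solution is then a multiple of a Frobenius solution at both ends. By Lemma \ref{inner} and \eqref{ric}, its logarithmic derivative in the middle of the path is asymptotic both to $k$ and to $-k$. This is impossible.\qed
\end{proof}

\begin{prop}\label{notquad}
If $d\ne2$ and $\Sigma(V)$ is infinite, then $V$ is classical.
\end{prop}

\begin{proof}
By Lemma \ref{bounded}, either $\Sigma(V)$ is cofinite, or $d=-1$ and $\Sigma(V)$ accumulates at $0$. So Lemma \ref{accum} applies. If $d<0$, use Proposition \ref{crit}(a). If $d>0$, then $\Sigma(V)$ contains a generic energy. By Lemma \ref{generic}, $d=1$ and all poles are trivial, and we use Proposition \ref{crit}(b).\qed
\end{proof}

\subsection{Case $d=2$}

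In this subsection $V=-z^2+O(1/z)$ is not classical, and $S$ is an infinite subset of $\Sigma(V)\cap(E_0+\N)$. We put $k=-i\sqrt E$ and let $E\to\infty$ in $S$. An \emph{ascending path} avoids the poles, has its tangent in a fixed closed cone inside the upper half plane, and is vertical outside a compact set. For large $E$, it is progressive for the branch of $\sqrt{z^2-E}$ which is asymptotic to $k$ on compact sets.

If all poles have order at most $2$, then
\begin{equation}\label{nonzero}
\rho_a\ne0\ \text{ for some nontrivial pole } a .
\end{equation}
Otherwise, by Lemma \ref{lemres}, $V$ is even about each nontrivial pole. Only $0$ can be such a centre, and $V$ would be classical by Proposition \ref{crit}.

\begin{lem}\label{noW}
Only finitely many $E\in S$ are of Whittaker type.
\end{lem}

\begin{proof}
Suppose not, and keep only these energies. Since $E$ is fixed modulo $\Z$, we may assume that $\cW$ is fixed.

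Consider solutions which are recessive in given sectors at irregular singularities, and their Wronskians along fixed polygonal paths joining these sectors. Take a quotient of products of such Wronskians in which each solution occurs equally often above and below. Up to sign, it equals the same quotient for $\cW$ along the images of the paths under $F$. (A path meeting a zero of $F$ is moved slightly.) The variation of $\arg F$ along each path is bounded in terms of $\deg F$, so the images fall into finitely many homotopy classes in $\C^*$. Hence \emph{such a quotient takes finitely many values}. We exhibit one that does not. Let $\ell_\pm$ be recessive at $\pm i\infty$. By \eqref{ric}, on compact parts of ascending paths, $\ell_\pm'/\ell_\pm\sim\eta(z,\mp k)$.

First assume all poles have order at most $2$, and take $a$ as in \eqref{nonzero}. Take two ascending paths from $-i\infty$ to $i\infty$ which differ only by passing on either side of $a$. The quotient of the two values of $\Wr(\ell_+,\ell_-)$ has the expansion $\exp(\pm2\pi i\rho_a(k))$. It tends to $1$ and differs from $1$ for large $E$, a contradiction.

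Now assume $V\sim-cx^{-M}$ at $a$, with $x=z-a$ and $M\ge3$. Among the directions $\varphi$ with $ce^{-iM\varphi}<0$, take one closest to the real axis. Its two neighbours, at angular distance $2\pi/M$, lie in opposite open half planes. Call them $\varphi_\pm$, with $\pm\sin\varphi_\pm>0$. On each of them the argument of $\sqrt c\,x^{1-M/2}$ is $\varphi+\pi/2$ modulo $\pi$, and between them it changes by $2\pi-4\pi/M$. So it crosses $\pi/2+\pi\Z$ exactly once, and the two rays lie in adjacent Stokes sectors at $a$. Let $\chi_\pm$ be the corresponding recessive solutions, with leading behaviour at $a$ independent of $E$. Then $\Wr(\chi_+,\chi_-)$ is a nonzero constant.

Put $z_\pm=a+re^{i\varphi_\pm}$ with $r$ small, and $\tau=|c/E|^{1/M}$. On the two rays, $-V$ and $k^2$ have nearly the same argument, so the rays are progressive. The Liouville--Green approximation \cite[Ch.~6]{Ol} holds on them with relative error $O(1/|k\tau|)$, and $|k\tau|$ grows like $|E|^{1/2-1/M}$. It gives $(\chi_\pm'/\chi_\pm)(z_\pm)\sim\pm k$ and
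\begin{align*}
\log\chi_\pm(z_\pm)&=\int_a^{z_\pm}\bigl(\sqrt{k^2-V}-\sqrt{-V}\bigr)dz+O(\log|E|)\\
&=\pm k(z_\pm-a)\mp\beta k\tau e^{i\varphi_\pm}(1+o(1)),
\end{align*}
where $\beta=\int_0^\infty(1+s^{-M/2}-\sqrt{1+s^{-M}})\,ds\in(0,\infty)$. The second line follows by dominated convergence after setting $|x|=\tau s$. Choose an ascending path from $-i\infty$ to $i\infty$ through $z_-$ and $z_+$, and use it with the two rays to define
$$X=\frac{\Wr(\chi_+,\ell_+)\Wr(\chi_-,\ell_-)}{\Wr(\ell_+,\ell_-)\Wr(\chi_+,\chi_-)} .$$
Evaluate the Wronskians at $z_\pm$, and use $\ell_-(z_+)\sim\ell_-(z_-)e^{k(z_+-z_-)}$. The terms $k(z_\pm-a)$ cancel, and
$$\log|X|=-\beta|k|\tau(\sin\varphi_+-\sin\varphi_-)(1+o(1)).$$
So $X$ is nonzero and tends to $0$, a contradiction.\qed
\end{proof}

We may now assume that every $E\in S$ is reducible. There are finitely many functions $\omega=-z+O(1/z)$ such that each large $E\in S$ has a solution $P_ne^{\int\omega}$ for one of them. Here $P_n$ is monic of degree $n$ and does not vanish at the poles of $V$, and $E=E_\omega+2n$ for a constant $E_\omega$. The sign of $-z$ is forced by $n\geq0$. With $b=\omega'+\omega^2+V$,
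\begin{equation}\label{poly}
P_n''+2\omega P_n'+(b+E)P_n=0 .
\end{equation}

\begin{lem}\label{arith}
All poles of $V$ have order at most $2$.
\end{lem}

\begin{proof}
Fix an $\omega$ which occurs for infinitely many $n$. Suppose $V$ has a pole $a$ of order at least $3$. Then $\omega$ has a pole of order $m\ge2$ at $a$, and $b$ has one of order at most $m$. We evaluate $P_n(a)$ in two ways.

\emph{Specialization.} Consider the $\mathbb Q$-algebra generated by $E_\omega$, the poles and the partial fraction coefficients of $\omega$ and $b$, and the inverses of the differences of the poles and of the leading coefficient of $\omega$ at $a$. The operator in \eqref{poly} sends $z^j$ to $2(n-j)z^j$ plus lower terms at infinity. So all the $P_n$ have coefficients in this algebra. Mapping it to $\overline{\mathbb Q}$, we may assume that everything is defined over one number field. We still have $P_n(a)\ne0$, since otherwise $2\omega P_n'$ would be the only term of lowest order in \eqref{poly} at $a$.

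\emph{Finite places.} With $x=z-a$, the power series $u=P_n'/P_n$ satisfies
$$u=b_0+Eb_1+b_1(u'+u^2),\qquad b_0=-\frac{b}{2\omega}=O(1),\quad b_1=-\frac1{2\omega}=O(x^2).$$
Put $x=N\xi$ and $\tilde u=Nu$, for a positive integer $N$. The equation becomes
$$\tilde u=Nb_0+NEb_1+N^{-1}b_1(\tilde u_\xi+\tilde u^2).$$
For a suitable $N$ independent of $n$, the three series $Nb_0$, $NEb_1$ and $N^{-1}b_1$ in $\xi$ have algebraic integer coefficients. As $b_1=O(\xi^2)$, so has $\tilde u$, by induction. Hence at every finite place, $\tilde u$ has no pole in the open unit disc. This means that $N/(\zeta-a)$ is an algebraic integer for each root $\zeta$ of $P_n$. So $N^n/P_n(a)$ is a nonzero algebraic integer.

\emph{Infinite places.} Fix any complex embedding, and a ray at $a$ in the middle of a sector where $e^{\int\omega}$ is recessive. Let $\chi_E$ be the recessive solution with $\chi_E\sim e^{\int\omega}$, so that $\psi=P_ne^{\int\omega}=P_n(a)\chi_E$. Near $a$ on the ray, $\chi_E/\chi_0$ solves a Volterra equation with kernel $-E\chi_0(t)^2\int_t^z\chi_0^{-2}=O(|E|)$. So $|\chi_E|+|\chi_E'|\le e^{O(n)}$ at a fixed point of the ray. Every point of the circle $|z|=\sqrt n$ is reached from there by a path of length $O(\sqrt n)$ on which $V+E=O(n)$. By Gronwall's inequality, $|\chi_E|\le e^{O(n)}$ on the circle. On it we also have $|e^{\int\omega}|\geq e^{-O(n)}$, and $\max|P_n|\ge n^{n/2}$ because $P_n$ is monic. Thus $|P_n(a)|\ge n^{n/2}e^{-O(n)}$.

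For large $n$, all conjugates of the nonzero algebraic integer $N^n/P_n(a)$ have modulus less than $1$. This is impossible.\qed
\end{proof}

We turn to the quantization condition at a nontrivial pole $a$. Let $\Gamma_+$ be an ascending path from $a$ to $i\infty$, and $\Gamma_-$ the reverse of one from $-i\infty$ to $a$. We take both vertical near $a$, and avoiding $0$ after leaving $a$. For a Frobenius solution $\psi$ at $a$, define $C_\pm(E)$ by
$$\psi\sim C_\pm e^{-z^2/2}(\mp iz)^{(E-1)/2}\quad\text{along }\Gamma_\pm .$$

\begin{lem}\label{phase}
For large $E$ in a small sector around the positive axis, $\Phi=\log(C_+/C_-)$ is holomorphic, and has a uniform expansion
$$\Phi(E)\sim2ia\sqrt E+(\rho_a+\rho)(-i\sqrt E)\,\log E+\sum_{j\ge0}c_jE^{-j/2}.$$
\end{lem}

\begin{proof}
Work on $\Gamma_\pm$ with $k=k_\pm=\mp i\sqrt E$. Lemma \ref{inner} handles the part up to a point $z_1$ near $a$. Beyond $z_1$, put $q=k\sqrt{1+z^2/k^2}$, so that $|q|\asymp|z|+|k|$. Let $\mathcal R$ be the ring generated by $1/q$, $z/q$, and the rational functions independent of $E$ which are bounded on this part of the path. Each ideal $q^{-j}\mathcal R$ is stable under differentiation. Define
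$$p_1=q-\frac z{2q^2}-\frac{V+z^2}{2q},\qquad e_N=p_N'+p_N^2+V+E,\qquad p_{N+1}=p_N-\frac{e_N}{2q}.$$
By induction $e_N\in q^{-N}\mathcal R$. So the expansion of $p_N$ in $1/k$ agrees with $\eta$ up to order $k^{-N}$. By Lemma \ref{inner} and \eqref{ric}, $\psi'/\psi=p_N+O(q^{-N-1})$. The integral of this error is $O(k^{-N})$, and it remains to integrate $p_N$.

The form $(q-z/(2q^2))dz$ is invariant under $(z,k)\mapsto(-z,-k)$. So its integral from $0$ to infinity, regularized as in the definition of $C_\pm$, is the same for both signs. Its integral from $0$ to $z_1$ is $kz_1$ plus a power series in $1/k$. Its expansion in $1/k$ has polynomial coefficients, so it does not contribute to $\rho$.

The other terms of $p_N$ have the form $r(z)q^{-j}$, with $r$ rational of degree at most $j-2$. Write $r$ as a Laurent polynomial plus $O(z^{-L})$. The remainder can be expanded in $1/k$ and integrated termwise, to an order which tends to infinity with $L$. For a monomial,
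$$\int_{z_1}^\infty z^lq^{-j}dz=k^{l+1-j}\int_{z_1/k}^\infty t^l(1+t^2)^{-j/2}dt .$$
This is a convergent power series in $1/k$, plus $\log k$ times the coefficient of $1/z$ in the expansion of $z^lq^{-j}$ in $1/k$. In total, the logarithmic terms add up to $\rho(k)\log k$.

So, up to a term common to both signs, $\log C_\pm$ has the expansion
$$-k_\pm a+\bigl(\rho_a(k_\pm)+\rho(k_\pm)-\alpha\bigr)\log k_\pm+\text{(a power series in $1/k_\pm$)}.$$
We subtract, using that $\rho_a+\rho$ is odd and $\log k_\pm=\frac12\log E\mp i\pi/2$.\qed
\end{proof}

The following is the argument of \cite{BP}, with a Wronskian in place of B\'ezout's theorem.

\begin{lem}\label{count}
Let $y$ be a smooth real function on a half line, with an asymptotic expansion in $x^{1/2}\mathbb R[\log x][[x^{-1/2}]]$ which can be differentiated termwise. Assume that $\log x$ occurs in it and that its leading term is $O(\sqrt x)$. Then $y(x)\in\Z$ for $O(R^\varepsilon)$ integers $x\le R$.
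\end{lem}

\begin{proof}
The expansion is transcendental over $\mathbb R(x)$, since the substitutions $\log x\mapsto\log x+c$ give it infinitely many conjugates. Fix $m$, and let $f_1,\dots,f_D$ be the $D=(m+1)^2$ functions $x^iy^j$ with $i,j\le m$. Their expansions are linearly independent. So each Wronskian $\Wr(f_1,\dots,f_l)$ has a nonzero expansion, and does not vanish for large $x$. By P\'olya's theorem \cite{Po}, $\Delta=\det(f_i(x_j))\neq0$ for any $D$ distinct large points $x_j$.

If these points and the values $y(x_j)$ are integers, then $|\Delta|\ge1$. Suppose they lie in an interval of length $\ell$ inside $[R,2R]$. There $f_i^{(l)}=O(R^{2m-l})$, so divided differences give $\Delta=O(R^{2mD}(\ell/R)^{D(D-1)/2})$. Hence $\ell\gg R^{1-4/(m+2)}$, and $[R,2R]$ contains $O(R^{4/(m+2)})$ such integers. Sum over dyadic intervals and let $m$ grow.\qed
\end{proof}

\begin{prop}\label{quad}
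The potential $V$ satisfies $(*)$, and $S$ has $O(R^\varepsilon)$ elements of modulus at most $R$.
\end{prop}

\begin{proof}
By Lemma \ref{arith}, the solutions attached to $S$ are $e^{-z^2/2}P_n\prod_b(z-b)^{\alpha_b}$, the product being over the poles. For large $E$, such a solution is a multiple of one of the at most two Frobenius solutions at any nontrivial pole $a$. Its ratio $C_+/C_-$ is $(-1)^n\prod_be^{\pm i\pi\alpha_b}$. After splitting $S$ into finitely many parts, we thus have, with $c$ fixed,
\begin{equation}\label{quant}
\Phi(E)\in c+2\pi i\Z\qquad(E\in S).
\end{equation}
Then $\re\Phi$ is bounded on $S$, and Lemma \ref{phase} shows that $a$ is real. An automorphism $\sigma$ of $\C$ preserves hyperexponential solutions, nontrivial poles and the form of $V$, and maps $S$ into $\sigma(E_0)+\N$. So $\sigma(a)$ is real for all $\sigma$, and $a$ is a totally real algebraic number.

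There is a nontrivial pole with $\rho_a+\rho\ne0$. Otherwise, summing over the nontrivial poles and using Lemma \ref{lemres}, we get $\rho=0$ and then $\rho_a=0$ for all $a$, contrary to \eqref{nonzero}. Fix such a pole. If $a=0$, then $\Phi$ tends to $c_0$, and $\Phi-c_0$ has a nonzero expansion. This contradicts \eqref{quant}. So $a\neq0$, and $(*)$ holds.

The function $y(x)=(\Phi(E_0+x)-c)/(2\pi i)$ takes integer values on $S-E_0$. Its expansion involves $\log x$, and can be differentiated termwise by Cauchy's inequalities. The expansion of $\im y$ vanishes, since $S$ is infinite. So Lemma \ref{count} applies to $\re y$.\qed
\end{proof}

\subsection{Proof of Theorem \ref{main}}

The four basic potentials are solved by Whittaker, Bessel and Airy functions, or by quadratures. A Darboux transformation acts on solutions by $\psi\mapsto\psi'-(\phi'/\phi)\psi$, and at the energy of $\phi$ the new equation has the solution $1/\phi$. So $\Sigma(V)=\C$ for classical $V$.

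Let $V$ be non classical, with $\Sigma(V)$ infinite. By Proposition \ref{notquad}, we can normalize $V=-z^2+O(1/z)$. The bound of Proposition \ref{quad} shows that $\Sigma(V)$ is not cofinite. By Lemma \ref{bounded}, it lies in finitely many classes modulo $\Z$. The normalization $V(z)\mapsto-V(iz)$ changes $E$ into $-E$ and keeps the form of $V$. So Lemma \ref{noW} and Proposition \ref{quad} apply to each half of each class which meets $\Sigma(V)$ in an infinite set. This proves Theorem \ref{main}, and Corollary \ref{cor1} follows.

In Corollary \ref{cor2}, $d$ is even and positive, so $d=2$ by Theorem \ref{main}. After a real normalization, $V=-z^2+O(1/z)$, and the eigenvalues tend to $+\infty$. If $V$ were not classical, Proposition \ref{quad} would give a real pole. So $V$ is classical, and has at most one nontrivial pole by Lemma \ref{accum}. That pole would be real, by complex conjugation. Hence all poles are trivial, and the proof of Proposition \ref{crit}(b) applies with $V_0=-z^2$.\qed

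\section{Examples}\label{secex}

\noindent\textbf{An anharmonic family}\\
Consider, for real $g$,
$$V=-z^2-g\,\frac{2z^2-1}{(2z^2+1)^2}.$$
Up to a constant, $g=8$ is the anharmonic potential solved in \cite{Com}. At the pole $a=i/\sqrt2$, the residue vanishes and the coefficient of $z-a$ is $a(g-8)/4$. By the computation in Lemma \ref{lemres}, the pole is trivial only if $g=8$. By Corollary \ref{cor2}, for $g\notin\{0,8\}$ only finitely many bound states are in closed form.\\

\noindent\textbf{Quasi solvable potentials}\\
The potential $-z^6+(4n+3)z^2$ has $n+1$ energies with a hyperexponential solution \cite{Tu}. So the finite sets of Theorem \ref{main} can be arbitrarily large in fixed degree. The theorem also shows that $\Sigma(V)$ is finite for $-z^2+b/z+c/z^2$ with $b\neq0$. Indeed $\rho\ne0$ for this potential, whereas $\rho=0$ for a classical potential with $d=2$.\\

\noindent\textbf{The remaining case}\\
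The simplest potentials satisfying $(*)$ are
$$V=-z^2+\frac b{z-a}+\frac c{(z-a)^2},$$
with $a\neq0$ totally real. The question is then whether a biconfluent Heun equation, with all parameters fixed except the degree, can have polynomial solutions of infinitely many degrees. Theorem \ref{main} says that $O(R^\varepsilon)$ degrees up to $R$ occur.

\section{Conclusion}

Outside the class $(*)$, the algebraic solvability of \cite{AMW} and the integrability by rigid functions of \cite{Com} both force a rational potential to be classical, and infinitely many energies suffice. Inside it, the same conclusion holds for any set of energies whose counting function grows like a power of $R$.

What remains is the Diophantine condition \eqref{quant}, which asks for integer points on a transcendental curve close to a parabola. The proof of Lemma \ref{arith} does not extend to a regular singularity, because the Taylor coefficients of $P_n'/P_n$ there no longer have bounded denominators after rescaling. For common roots of Legendre polynomials, the subpolynomial bound of \cite{MW} has recently been superseded by $p$-adic arguments \cite{KM,De}. We do not know whether these have an analogue for Heun polynomials.

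\end{document}
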